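\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\begin{document}

\title{The Price of Timeliness:\\Zero-Delay Estimation of Any Process Within Constant Factors of Shannon's Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of estimating a random process in {\it real time} is compared with Shannon's rate-distortion function $R(D)$, the limit for systems that may encode the whole trajectory at once. The process has an {\it arbitrary} law, dimension and length, and accuracy is measured by the mean square error. Two links are considered: a noiseless one, whose cost is the entropy of the messages, and a binary symmetric channel with feedback, whose cost is energy. The classical general bound loses a fixed number of bits per sample, and so it says little about processes that need much less than one bit per sample.

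We first show that timeliness costs only {\it universal constant factors}. The least zero-delay cost $r(\cdot)$ satisfies $r(5D)\leq4.5R(D)$ on the noiseless link, and a similar bound holds on the noisy one. Adaptive one-bit comparisons of the current sample suffice, with no channel code. An {\it enhanced} scheme then achieves $r((1+\delta)D)=O(\log^2(1/\delta))R(D)$, and a stationary Gaussian example shows that this order is optimal. As a consequence, among processes whose Shannon rate is at most $\bar{R}$ per sample, the worst zero-delay rate at the same error is $\Theta(\bar{R}\log^2(1/\bar{R}))$ as $\bar{R}\to0$. Constant factors also suffice for Hamming distortion and absolute error, but they are shown not to suffice for general metrics.
\end{abstract}

\section{Introduction}

A system that tracks a process remotely has to decide when to sample it, how to quantize the samples, and how to protect them from channel noise. Arafa, Banawan, Seddik and Poor \cite{arafa} optimize these choices for an Ornstein-Uhlenbeck (OU) process under two specific coding schemes. They close by asking about signal-dependent sampling and about joint design of the quantizer and the code. Behind both questions is a more basic one: {\it when everything is designed jointly, how much is lost by insisting that the estimate be timely?} This paper answers that question, up to universal constants, in the worst case over all processes.

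The benchmark is Shannon's rate-distortion function. A Shannon encoder sees the future of the process and can spend its bits on the features that turn out to last. A real-time encoder has to act before it knows which features these are.

Two lines of research bear on the comparison. The first treats specific process models. Optimal sampling rules are known for Wiener and OU processes \cite{sun,ornee}, and optimal rate-constrained sampling is known for a class of continuous Markov processes \cite{guo-kostina}. For controlled systems, the required rate has been related to a causal rate-distortion function, in the linear case \cite{tatikonda,kostina-hassibi} and recently in the nonlinear case \cite{atay}. That benchmark is itself causal, so these results do not measure what causality costs.

The second line is causal source coding. Neuhoff and Gilbert \cite{neuhoff-gilbert} solved the memoryless case. Linder and Zamir \cite{linder-zamir} showed that the loss for stationary sources is about $0.254$ bit per sample at high resolution. For arbitrary sources, the dithered quantizer of Ziv \cite{ziv} and Zamir and Feder \cite{zamir-feder} loses at most $0.754$ bit per sample at every resolution; this is the result closest to ours. Derpich and {\O}stergaard \cite{derpich} improve the bound for stationary Gaussian sources, and list the price of causality for general stationary sources at general rates as an open problem.

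An additive loss per sample is a weak guarantee for tracking. If a process is observed every $\tau$ seconds, the guaranteed loss is $0.754/\tau$ bits per second, however slowly the process moves. What matters at low rates is the {\it ratio} of the two costs. Scalar quantization is efficient in this sense for memoryless Gaussian sources \cite{marco}. On the other hand, the additive-noise constructions behind the general bounds can lose an unbounded factor on bursty sources \cite{ostergaard-zamir}. We know of no earlier multiplicative bound that holds for all sources.

Our main contributions are the following:
\begin{itemize}
\item Every process can be tracked with zero delay within universal constant factors of Shannon's limit, over a noiseless link or an energy-limited noisy one (Theorem~\ref{thm_const}).
\item An error within a factor $1+\delta$ of Shannon's requires a factor $O(\log^2(1/\delta))$ in cost. At equal error, the loss per sample vanishes with the rate, uniformly over all processes (Theorem~\ref{thm_sharp}).
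\item Both bounds of Theorem~\ref{thm_sharp} have the optimal order (Theorem~\ref{thm_lower}).
\item The constant-factor result extends to Hamming distortion and absolute error, and fails for general metrics (Theorem~\ref{thm_metric}).
\end{itemize}

The proofs draw on several known ideas. Sending the result of a comparison chosen from the receiver's posterior goes back to Horstein \cite{horstein}, and is used for filtering in \cite{soi}. Lemma~\ref{lem_cheeger} is a Cheeger inequality of the kind in \cite{lawler-sokal,montenegro}; we prove the form we need and claim no novelty for it. Lemma~\ref{lem_cascade} uses a discrete-time form of Duncan's theorem \cite{duncan}, derived from \cite{gsv}, and filtering errors were related to rate-distortion functions already in \cite{binia}. The example in Theorem~\ref{thm_lower} is the classical triangular truncation of the Hilbert matrix \cite{kwapien}.

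\section{System Model}

\subsection{The Process and Shannon's Limit}

The process is $X=(X_1,\dots,X_n)$, with $X_t\in\mathbb{R}^d$. Its law is known and has finite second moments; nothing else is assumed. Let $N\triangleq nd$ be the number of scalar samples, and let $X_{1:t}\triangleq(X_1,\dots,X_t)$. For two such processes, define
\begin{align}
\langle A,B\rangle\triangleq\sum_{t=1}^n\E\left[A_t^\top B_t\right],\qquad\|A\|^2\triangleq\langle A,A\rangle.
\end{align}
The {\it error} of an estimate $\hat{X}$ is $\|X-\hat{X}\|^2$. Logarithms are natural, and errors and costs are totals over the $n$ time slots. Shannon's rate-distortion function is
\begin{align}
R(D)\triangleq\inf\left\{I(X;C):\ \|X-C\|^2\leq D\right\},\qquad D>0.
\end{align}
We call such a process $C$ a {\it description} of $X$. Each $C_t$ may depend on all of $X$, including its future.

\subsection{Communication Channel}

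The sensor and the receiver share a random variable $U$ that is independent of $X$. In slot $t$, the sensor observes $X_t$ and the receiver obtains a message $M_t$. The receiver then immediately outputs an estimate $\hat{X}_t$, which is a function of $(M_{1:t},U)$. Write $M\triangleq M_{1:n}$. We consider two links.

On the {\it noiseless link}, $M_t$ is a discrete function of $(X_{1:t},U)$ and the cost is $H(M|U)$. This is causal source coding \cite{neuhoff-gilbert}, with time sharing allowed.

The {\it noisy link} is a binary symmetric channel (BSC) with crossover probability $\epsilon\in(0,\frac{1}{2})$ and instantaneous noiseless feedback. A scheme may use it any bounded number of times per slot. Each input in slot $t$ is a function of $X_{1:t}$, $U$ and the earlier channel outputs, and $M_t$ lists the outputs of the slot. The input $0$ is free and the input $1$ is a unit-energy pulse. The cost is
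\begin{align}
c_\epsilon\,\E[\text{number of pulses}],\qquad c_\epsilon\triangleq(1-2\epsilon)\log\frac{1-\epsilon}{\epsilon}.
\end{align}
Here $c_\epsilon$ is the capacity per unit energy \cite{verdu}. It is the divergence between the two output laws, so one channel use conveys at most $c_\epsilon$ times the probability of a pulse.

On both links, therefore,
\begin{align}\label{eq_cost_info}
I(X;M,U)\leq\text{cost}.
\end{align}

\subsection{The Zero-Delay Cost}

For either link, let $\mathcal{A}$ be the closure of the set of pairs $(D,r)$ for which some scheme has error at most $D$ and cost at most $r$. This set is convex, since $U$ can select between two schemes. Define
\begin{align}
r(D)\triangleq\min\{r:\ (D,r)\in\mathcal{A}\}.
\end{align}
By (\ref{eq_cost_info}), $r(D)\geq R(D)$. Our goal is to reverse this inequality. Statements about $r(\cdot)$ apply to both links unless one is named.

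\begin{remark}
On the noiseless link, the entropy cost can be realized by packets with no buffering. Given the past, assign the $j$th most likely value of $M_t$ to the $j$th binary string, starting with the empty one. That value has probability at most $1/j$ and its string has length $\lfloor\log_2j\rfloor$, so the expected number of bits is at most $H(M|U)/\log2$. The empty string means that no sample is sent. Signal-dependent sampling is thus included, and the entropy charges for the information carried by its timing.
\end{remark}

\section{Threshold Policies: General Processes}

For $b>1$, let $\eta\triangleq\sqrt{2b-1}/b\in(0,1)$, and define
\begin{align}\label{eq_a}
a(b)\triangleq\begin{cases}\dfrac{1}{1-\sqrt{\eta}},&\text{noiseless link},\\[3mm]
\dfrac{c_\epsilon}{(1-2\epsilon)^2(1-\eta)},&\text{noisy link}.\end{cases}
\end{align}
The first result is proved in Appendix~\ref{app_const}.

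\begin{theorem}\label{thm_const}
For every process, every $D>0$ and every $b>1$,
\begin{align}
r(bD)\leq a(b)R(D).
\end{align}
In particular, $r(5D)\leq4.5R(D)$ on the noiseless link.
\end{theorem}

The constants do not depend on $n$ or $d$, so the same bound holds for long-term average costs and errors.

The policy is designed against a good description $C$. Neither terminal observes $C$; they use only its joint law with $X$. Suppose that the receiver's error on the current scalar sample is more than $b$ times what it would be if $C$ were known. Then there is a threshold such that a fixed fraction of the cost of reporting the comparison with that threshold is information about $C$. The sensor reports it, and this repeats until no such threshold remains. All the reports together contain at most $I(X;C)$ nats about $C$, which bounds their total cost.

The two steps of this argument are the following lemmas, proved in Appendices~\ref{app_cheeger} and~\ref{app_info}.

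\begin{lemma}\label{lem_cheeger}
Let $Z=\sum_{j=1}^Jg_jB_j$, where $g_j\geq0$ and $B_1\geq\dots\geq B_J$ are $\{0,1\}$-valued. Let $C$ be any random variable. If $\E\Var(B_j|C)\geq\eta\Var(B_j)$ for every $j$, then
\begin{align}
\Var(Z)\leq b\,\E\Var(Z|C).
\end{align}
\end{lemma}

\begin{lemma}\label{lem_info}
Let $B$ be $\{0,1\}$-valued, with $\E\Var(B|C)\leq\eta\Var(B)$. Then
\begin{align}\label{eq_info_1}
I(B;C)\geq(1-\sqrt{\eta})H(B).
\end{align}
If also $\Prob(B=1)\leq\frac{1}{2}$, and $O$ is the BSC output for the input $B$, then
\begin{align}\label{eq_info_2}
I(O;C)\geq(1-2\epsilon)^2(1-\eta)\Prob(B=1).
\end{align}
\end{lemma}

Each transmission depends only on one scalar of the current sample and on the symbols received so far. The sensor therefore stores no past samples. The $d$ coordinates may even be observed by $d$ separate sensors, provided that each one hears the feedback.

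\section{Enhanced Transmission Scheme}

The factor $a(1+\delta)$ is of order $\delta^{-2}$ for small $\delta$. In this section we reduce it to order $\log^2(1/\delta)$, and show that no further reduction is possible.

\subsection{Filtering Before Quantizing}

When $b$ is close to $1$, most of the cost of a report may be spent on parts of the process that $C$ does not describe. The enhanced scheme suppresses these parts by causal filtering inside the sensor.

Fix $s>0$ and put $Z^{(0)}\triangleq X$. For $k=1,\dots,m$, the sensor simulates a fading Gaussian channel and filters its output:
\begin{align}\label{eq_cascade}
Y^{(k)}_t\triangleq\left(\Gamma^{(k)}_t,\ \sqrt{\Gamma^{(k)}_t}\,Z^{(k-1)}_t+\nu^{(k)}_t\right),\qquad Z^{(k)}_t\triangleq\E\left[Z^{(k-1)}_t\,\Big|\,Y^{(k)}_{1:t}\right].
\end{align}
The gains $\Gamma^{(k)}_t$ are exponential with mean $1/s$, and the $\nu^{(k)}_t$ are standard Gaussian vectors. All of them are independent of each other and of $(X,C)$. Let $E_k\triangleq\|Z^{(k-1)}-Z^{(k)}\|^2$ be the error of stage $k$. The next lemma, proved in Appendix~\ref{app_cascade}, shows that the whole cascade pays for the error of $C$ only once.

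\begin{lemma}\label{lem_cascade}
For every $k$, $E_k=2sI(Z^{(k-1)};Y^{(k)})$. Moreover, for every description $C$,
\begin{align}\label{eq_cascade_bound}
\sum_{k=1}^mE_k=\|X-Z^{(m)}\|^2\leq\|X-C\|^2+2sm^2I(X;C).
\end{align}
\end{lemma}

The scheme stops the cascade at a suitable stage and applies the threshold policy to the filtered process. It turns out that $m=O(\log(1/\delta))$ stages are enough to find such a stage. The term $m^2$ in (\ref{eq_cascade_bound}) then gives our main result, proved in Appendix~\ref{app_sharp}.

\begin{theorem}\label{thm_sharp}
For every process, every $D>0$ and every $0<\delta\leq1$,
\begin{align}\label{eq_sharp}
r((1+\delta)D)\leq40\,a(5)\log^2\left(\frac{12}{\delta}\right)R(D).
\end{align}
If $R(D)>0$, then at the same error,
\begin{align}\label{eq_same}
r(D)\leq41\,a(5)\log^2\left(24+\frac{48N}{R(D)}\right)R(D).
\end{align}
\end{theorem}

\subsection{A Matching Lower Bound}

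The squared logarithm is necessary even for a single stationary Gaussian process. The proof is in Appendix~\ref{app_lower}.

\begin{theorem}\label{thm_lower}
Let $X_t=\sum_{k\geq1}\xi_{t-k}/k$, where the $\xi_t$ are independent standard Gaussian variables. For every integer $\ell\geq36$ and every multiple $n$ of $\ell$, there is a $D>0$ such that
\begin{align}
R(D)\leq\frac{n\log2}{2\ell}\qquad\text{and}\qquad r\left(\left(1+\frac{1}{\ell}\right)D\right)\geq\frac{n(\log\ell-1)^2}{8\pi^2\ell}.
\end{align}
\end{theorem}

Taking $\ell=\lfloor1/\delta\rfloor$ shows that (\ref{eq_sharp}) has the optimal order, and taking $\ell=\lceil1/\bar{R}\rceil$ does the same for (\ref{eq_same}). Thus, with suprema over all processes and all $D$,
\begin{align}
\sup_{R(D)>0}\frac{r((1+\delta)D)}{R(D)}&=\Theta\left(\log^2\frac{1}{\delta}\right),&&\delta\to0,\\
\sup_{R(D)\leq N\bar{R}}\frac{r(D)}{N}&=\Theta\left(\bar{R}\log^2\frac{1}{\bar{R}}\right),&&\bar{R}\to0.\label{eq_low_rate}
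\end{align}

\section{Performance Evaluations and Comparisons}

\subsection{Error Factor vs.\ Cost Factor}

Table~\ref{tab} evaluates (\ref{eq_a}) for the noiseless link and for the two crossover probabilities used in \cite{arafa}.

\begin{table}[h]
\centering
\caption{The cost factor $a(b)$, rounded up.}\label{tab}
\begin{tabular}{l|cccc}
Error factor $b$&$2$&$5$&$13$&$25$\\\hline
Noiseless link&$14.5$&$4.5$&$2.7$&$2.2$\\
BSC, $\epsilon=0.1$&$20.6$&$6.9$&$4.5$&$3.9$\\
BSC, $\epsilon=0.4$&$15.2$&$5.1$&$3.3$&$2.9$
\end{tabular}
\end{table}

On the noiseless link, $a(b)\to1$ as $b\to\infty$. Either factor can therefore be brought arbitrarily close to $1$ at the expense of the other, but neither can equal $1$. For the error factor, this is Theorem~\ref{thm_lower}. For the cost factor, consider the unstable process $X_{t+1}=\lambda X_t+\xi_t$ with $\lambda>1$. Its long-term Shannon rate reaches $\log\lambda$ per sample at a finite error \cite{hashimoto}. Its zero-delay rate at any finite per-sample error $\bar{D}$ is at least $\frac{1}{2}\log(\lambda^2+1/\bar{D})$ \cite{tatikonda,kostina-hassibi}.

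\subsection{Multiplicative vs.\ Additive Bounds}

At high rates, the $0.754$-bit bound of \cite{ziv,zamir-feder} is stronger than ours. Now let a continuous-time process be observed every $\tau$ seconds, and suppose that its Shannon rate per second stays bounded as $\tau\to0$, as it does for the OU process. The additive bound then guarantees a cost of order $1/\tau$ per second. Bound (\ref{eq_same}) guarantees order $\log^2(1/\tau)$ at the same error, and (\ref{eq_sharp}) guarantees a bounded cost for any fixed $\delta$. The constants in Theorem~\ref{thm_sharp} are large and have not been optimized.

\subsection{Other Distortion Measures}

Let $X_t$ and $\hat{X}_t$ take values in a finite alphabet, and define $R(\cdot)$ and $r(\cdot)$ with the error $\sum_t\E\rho(X_t,\hat{X}_t)$. The next theorem, proved in Appendix~\ref{app_metric}, shows that the constant-factor result depends on Euclidean geometry and does not follow from the triangle inequality alone.

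\begin{theorem}\label{thm_metric}
(i) If $\rho(x,y)=|f(x)-f(y)|^2$ for a map $f$ into a Euclidean space, then $r(2bD)\leq a(b)R(D)$ for every process, $D>0$ and $b>1$.

(ii) For every integer $K\geq1$, there are a metric $\rho$ on a finite alphabet, a process and a $D>0$ such that $r(KD)>KR(D)$ on the noiseless link.
\end{theorem}

Part (i) covers Hamming distortion on alphabets of any size, by mapping the letters to orthogonal vectors. It also covers absolute error on $x_0<\dots<x_J$, by taking the coordinates of $f(x)$ to be $\sqrt{x_j-x_{j-1}}\,\mathbf{1}\{x\geq x_j\}$.

\section{Conclusions and Extensions}

Real-time estimation of an arbitrary process has been shown to cost only constant factors more than estimation with unlimited delay. The worst-case cost of approaching or matching Shannon's error has been determined up to a universal constant.

Several questions remain. The best pairs of factors in Theorem~\ref{thm_const} are not known. Our schemes use exact posterior laws, and we make no claim about their computational complexity. Finally, our noisy link is limited in energy, whereas the link in \cite{arafa} has a fixed bit duration and a processing delay. No result for all processes is possible on a link of fixed speed: one sample of very high entropy followed by a long constant stretch is easy to send with delay, and cannot be sent on time. It would be useful to identify the processes for which constant factors survive on such links.

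\appendix

\subsection{Proof of Lemma~\ref{lem_cheeger}}\label{app_cheeger}

Discard the constant $B_j$'s, and define
\begin{align}
p_j=\E B_j,\qquad\sigma_j^2=p_j(1-p_j),\qquad w_j=g_j\sigma_j,\qquad u_j=\log\frac{1-p_j}{p_j}.
\end{align}
For $i\leq j$ we have $\Cov(B_i,B_j)=(1-p_i)p_j=\sigma_i\sigma_jk_{ij}$, where $k_{ij}\triangleq e^{-|u_i-u_j|/2}$. Hence $\Var(Z)=\sum_{i,j}w_iw_jk_{ij}$.

Let $G_j=\E[B_j|C]$. By hypothesis, $\Var(G_j)\leq(1-\eta)\sigma_j^2$. The Cauchy-Schwarz inequality gives
\begin{align}
\E\Cov(B_i,B_j|C)=\Cov(B_i,B_j)-\Cov(G_i,G_j)\geq\sigma_i\sigma_j\left(k_{ij}-(1-\eta)\right).
\end{align}
The left side is also non-negative, because the indicators are nested. With $[\cdot]^+\triangleq\max(\cdot,0)$, it follows that
\begin{align}\label{eq_kernel}
\E\Var(Z|C)\geq\sum_{i,j}w_iw_j\left[k_{ij}-(1-\eta)\right]^+.
\end{align}

Let $\theta=\sqrt{(1-\eta)/(1+\eta)}$ and $T=2\log(1/\theta)$, and define
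\begin{align}
F(u)=\sum_jw_je^{-(u-u_j)/2}\,\mathbf{1}\{u\geq u_j\}.
\end{align}
Direct integration gives $\int F^2=\Var(Z)$. The function $F(u)-\theta F(u-T)$ is the same sum with its $j$th term restricted to $[u_j,u_j+T)$. Integrating its square, and then using the triangle inequality in $L^2(\mathbb{R})$, we get
\begin{align}\label{eq_shift}
\sum_{i,j}w_iw_j\left[k_{ij}-\frac{\theta^2}{k_{ij}}\right]^+=\int\left(F(u)-\theta F(u-T)\right)^2du\geq(1-\theta)^2\Var(Z).
\end{align}
Since $1/k\geq2-k$ for $k>0$, and $1-\eta=2\theta^2/(1+\theta^2)$, we have $k-\theta^2/k\leq(1+\theta^2)(k-(1-\eta))$. Combining this with (\ref{eq_kernel}) and (\ref{eq_shift}),
\begin{align}
\E\Var(Z|C)\geq\frac{(1-\theta)^2}{1+\theta^2}\Var(Z)=\left(1-\sqrt{1-\eta^2}\right)\Var(Z)=\frac{\Var(Z)}{b}.
\end{align}

\subsection{Proof of Lemma~\ref{lem_info}}\label{app_info}

We first show that $\phi(x)\triangleq x\log^2x/(1-x)$, with $\phi(0)=\phi(1)=0$, is concave on $[0,1]$. We have $\log^2(1-y)=\sum_{i\geq2}q_iy^i$, where $q_i=\frac{2}{i}\sum_{j=1}^{i-1}\frac{1}{j}$. The inequality $q_{i+1}\leq q_i$ is equivalent to $\sum_{j=1}^{i-1}\frac{1}{j}\geq1$, so it holds for all $i\geq2$. Therefore
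\begin{align}
\phi(1-y)=y-\sum_{i\geq2}(q_i-q_{i+1})y^i
\end{align}
is concave.

Let $G=\E[B|C]$ and $p=\E B$. The hypothesis reads $\E[G(1-G)]\leq\eta p(1-p)$. By the Cauchy-Schwarz and Jensen inequalities,
\begin{align}
\E\left[G\log\frac{1}{G}\right]\leq\sqrt{\E[G(1-G)]\,\E\phi(G)}\leq\sqrt{\eta p(1-p)\phi(p)}=\sqrt{\eta}\,p\log\frac{1}{p}.
\end{align}
Adding the same bound for $1-G$ gives $H(B|C)\leq\sqrt{\eta}H(B)$, which is (\ref{eq_info_1}).

Next, $\Prob(O=1|C)=\epsilon+(1-2\epsilon)G$. Pinsker's inequality gives
\begin{align}
I(O;C)\geq2(1-2\epsilon)^2\Var(G)\geq2(1-2\epsilon)^2(1-\eta)p(1-p),
\end{align}
and (\ref{eq_info_2}) follows from $1-p\geq\frac{1}{2}$.

\subsection{Proof of Theorem~\ref{thm_const}}\label{app_const}

It suffices to show that, for every description $C$ with finite error and finite $I\triangleq I(X;C)$,
\begin{align}\label{eq_pair}
\left(b\|X-C\|^2,\ a(b)I\right)\in\mathcal{A}.
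\end{align}

Round each scalar of $X$ to a finite grid, obtaining $\tilde{X}$ with $\|X-\tilde{X}\|\leq\zeta$. Then $I(\tilde{X};C)\leq I$ and $\|\tilde{X}-C\|\leq\|X-C\|+\zeta$. A scheme for $\tilde{X}$ is a scheme for $X$, with root error larger by at most $\zeta$. Since $\zeta>0$ is arbitrary and $\mathcal{A}$ is closed, we may assume that all scalars take values in a finite set $x_0<\dots<x_J$. Put $\Lambda=x_J-x_0$ and $g_j=x_j-x_{j-1}$.

The $N$ scalars are handled one at a time, in time order. Denote the current one by $Z$, and the corresponding coordinate of $C$ by $C_Z$. With $B_j=\mathbf{1}\{Z\geq x_j\}$ we have $Z=x_0+\sum_jg_jB_j$. The {\it history} $h$ is the string of all symbols received so far, and a subscript $h$ denotes conditioning on it. Call $j$ {\it useful} at $h$ if
\begin{align}
\E_h\Var_h(B_j|C)<\eta\Var_h(B_j).
\end{align}
Both terminals can decide this from $h$ and the joint law of $(X,C)$.

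\subsubsection{Noiseless link}

While a useful index exists, the sensor sends $B_j$ for the smallest one. When none exists, the receiver outputs $\E_hZ$ and both terminals move to the next scalar. An index is no longer useful after its bit has been sent, so each scalar takes at most $J$ steps.

At the history where the estimate is output, Lemma~\ref{lem_cheeger} gives
\begin{align}
\Var_h(Z)\leq b\,\E_h\Var_h(Z|C)\leq b\,\E_h(Z-C_Z)^2.
\end{align}
Averaging over these histories and summing over the scalars bounds the error by $b\|X-C\|^2$.

Let $B(h)$ be the bit sent at history $h$, and let $\Prob(h)$ be the probability of reaching $h$. Summing over the histories at which a bit is sent, the chain rule and (\ref{eq_info_1}) give
\begin{align}
(1-\sqrt{\eta})H(M)=(1-\sqrt{\eta})\sum_h\Prob(h)H_h(B(h))\leq\sum_h\Prob(h)I_h(B(h);C)=I(M;C)\leq I.
\end{align}
This proves (\ref{eq_pair}).

\subsubsection{Noisy link}

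Fix $p_0\in(0,\frac{1}{2})$ and an integer $L$. We make three changes to the policy. Only useful indices with $p_0\leq\E_hB_j\leq1-p_0$ may be selected. The channel input is whichever of $B_j$ and $1-B_j$ has conditional mean at most $\frac{1}{2}$. After $L$ channel uses in total, transmission stops and the receiver outputs conditional means from then on.

Let $p(h)\geq p_0$ be the probability of a pulse at history $h$. The chain rule and (\ref{eq_info_2}) give
\begin{align}
\E[\text{number of pulses}]=\sum_h\Prob(h)p(h)\leq\frac{I}{(1-2\epsilon)^2(1-\eta)}\triangleq P.
\end{align}
The cost is thus at most $a(b)I$. Also, the expected number of channel uses is at most $P/p_0$, so the limit $L$ is reached with probability at most $P/(p_0L)$. Estimates made after that point contribute at most $N\Lambda^2P/(p_0L)$ to the error.

Every other estimate is made at a history where no index can be selected. At such a history, let $Z'$ be the sum of $g_jB_j$ over the indices with $p_0\leq\E_hB_j\leq1-p_0$. Lemma~\ref{lem_cheeger} applies to $Z'$. Each omitted $B_j$ has standard deviation at most $\sqrt{p_0}$, so $\Var_h(Z-Z')\leq\Lambda^2p_0$. Using the triangle inequality before and after the lemma,
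\begin{align}
\sqrt{\Var_h(Z)}\leq\sqrt{b\,\E_h(Z-C_Z)^2}+(1+\sqrt{b})\Lambda\sqrt{p_0}.
\end{align}
The total error is therefore at most
\begin{align}
\left(\sqrt{b}\,\|X-C\|+(1+\sqrt{b})\Lambda\sqrt{Np_0}\right)^2+\frac{N\Lambda^2P}{p_0L}.
\end{align}
Letting $L\to\infty$ and then $p_0\to0$ proves (\ref{eq_pair}).

\subsection{Proof of Lemma~\ref{lem_cascade}}\label{app_cascade}

We use the following result of \cite{gsv}. Let $A$ be a square-integrable random vector, let $\nu$ be an independent standard Gaussian vector, and let $\mathrm{mmse}(\gamma)=\E|A-\E[A|\sqrt{\gamma}A+\nu]|^2$. Then
\begin{align}
I(A;\sqrt{\gamma}A+\nu)=\frac{1}{2}\int_0^\gamma\mathrm{mmse}(u)\,du.
\end{align}
For an independent exponential $\Gamma$ with mean $1/s$, this yields
\begin{align}\label{eq_fading}
I(A;\Gamma,\sqrt{\Gamma}A+\nu)=\frac{1}{2}\int_0^\infty e^{-su}\,\mathrm{mmse}(u)\,du=\frac{\E\,\mathrm{mmse}(\Gamma)}{2s}.
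\end{align}

Fix a stage $k$, and abbreviate $Z=Z^{(k-1)}$ and $Y=Y^{(k)}$. The simulated channel is memoryless, so $I(Z;Y)=\sum_tI(Z_t;Y_t|Y_{1:t-1})$. Applying (\ref{eq_fading}) conditionally on $Y_{1:t-1}$ and summing over $t$ gives $E_k=2sI(Z;Y)$, which is the first claim.

Define $\Delta^{(k)}_t\triangleq\E[Z_t|Y_{1:t},C]-Z^{(k)}_t$. The same calculation conditioned on $C$ gives $\|Z-Z^{(k)}-\Delta^{(k)}\|^2=2sI(Z;Y|C)$. By Pythagoras' theorem and data processing,
\begin{align}\label{eq_Delta}
\|\Delta^{(k)}\|^2=2s\left(I(Z;Y)-I(Z;Y|C)\right)=2sI(C;Y)\leq2sI(X;C).
\end{align}

We record two consequences of the definition of conditional expectation. Let $V$ be a square-integrable process. Call a random variable {\it fresh} if it is independent of $X$, $C$ and stages $1,\dots,k$ taken together.
\begin{itemize}
\item[(a)] If each $V_t$ is a function of $Y^{(k)}_{1:t}$ and a fresh variable, then $\langle Z^{(k-1)}-Z^{(k)},V\rangle=0$.
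\item[(b)] If each $V_t$ is a function of $Y^{(k)}_{1:t}$, $C$ and a fresh variable, then $\langle Z^{(k-1)}-Z^{(k)},V\rangle=\langle\Delta^{(k)},V\rangle$.
\end{itemize}
Because the stages are causal, (a) applies to $V=Z^{(j)}$ for every $j\geq k$. The increments of the cascade are thus orthogonal, which gives the equality in (\ref{eq_cascade_bound}).

Now take $V=Z^{(m)}-C$, to which (b) applies for every $k\leq m$. By (\ref{eq_Delta}),
\begin{align}
\|X-C\|^2&=\|X-Z^{(m)}\|^2+2\sum_{k=1}^m\langle\Delta^{(k)},V\rangle+\|V\|^2\\
&\geq\|X-Z^{(m)}\|^2-2m\sqrt{2sI(X;C)}\,\|V\|+\|V\|^2\\
&\geq\|X-Z^{(m)}\|^2-2sm^2I(X;C).
\end{align}

\subsection{Proof of Theorem~\ref{thm_sharp}}\label{app_sharp}

Write $a=a(5)$ and $R=R(D)$. Fix $\mu>0$, and run the cascade (\ref{eq_cascade}) with
\begin{align}
s=\frac{a\mu}{10},\qquad m=\left\lceil10\log\frac{10}{\delta}\right\rceil\leq10\log\frac{12}{\delta}.
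\end{align}

For any $k\leq m$, view $Z^{(k-1)}$ as the process to be tracked and $Z^{(k)}$ as its description. This description has error $E_k$, and by Lemma~\ref{lem_cascade} its mutual information is at most $E_k/(2s)$. By (\ref{eq_pair}), $Z^{(k-1)}$ can be tracked with error $5E_k$ and cost $aE_k/(2s)=5E_k/\mu$, up to arbitrarily small slack.

Such a scheme is also a zero-delay scheme for $X$. Indeed, we may include the randomness of the cascade in $U$, which does not increase the cost. By (a) in Appendix~\ref{app_cascade}, $Z^{(k-1)}-\hat{X}$ is orthogonal to the increments of the first $k-1$ stages. Hence
\begin{align}
\left(E_1+\dots+E_{k-1}+5E_k,\ \frac{5E_k}{\mu}\right)\in\mathcal{A}.
\end{align}
Define $\Psi(\mu)\triangleq\inf\{D'+\mu r':(D',r')\in\mathcal{A}\}$ and $T_k\triangleq E_k+\dots+E_m$. We have shown that
\begin{align}\label{eq_stage}
\Psi(\mu)\leq T_1-T_k+10E_k,\qquad1\leq k\leq m.
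\end{align}

If $10E_k\leq T_k$ for some $k$, then $\Psi(\mu)\leq T_1$. Otherwise $T_{k+1}\leq0.9\,T_k$ for all $k<m$, and so $E_m=T_m\leq0.9^{m-1}T_1$. In that case, (\ref{eq_stage}) with $k=m$ gives
\begin{align}
\Psi(\mu)\leq(1+10\cdot0.9^m)T_1\leq(1+\delta)T_1.
\end{align}
Taking the infimum over $C$ in Lemma~\ref{lem_cascade} gives $T_1\leq D+2sm^2R$. In both cases, therefore,
\begin{align}\label{eq_support}
\Psi(\mu)\leq(1+\delta)D+\mu\cdot\frac{2am^2}{5}R.
\end{align}

The set $\mathcal{A}$ is closed and convex, lies in the non-negative quadrant, and is closed under increasing either coordinate. Any point outside it is thus strictly separated from it by a linear functional with non-negative coefficients. After a small perturbation, both coefficients are positive. Since (\ref{eq_support}) holds for every $\mu>0$ and $m$ does not depend on $\mu$, the point $((1+\delta)D,\,2am^2R/5)$ cannot be separated, and so it belongs to $\mathcal{A}$. The bound on $m$ now gives (\ref{eq_sharp}).

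To prove (\ref{eq_same}), let $C'$ be $X$ plus independent Gaussian noise of variance $D/(10N)$ per scalar. For any description $C$ with error at most $D$, the capacity formula of the Gaussian channel gives
\begin{align}
I(X;C')\leq I(X;C)+I(X;C'|C)\leq I(X;C)+\frac{N}{2}\log11.
\end{align}
Thus $R(D/10)\leq R+2N$, and $(D/2,\,a(R+2N))\in\mathcal{A}$ by Theorem~\ref{thm_const}. Take $\delta=R/(2R+4N)$. Give this point the weight $2\delta$, and give the point in (\ref{eq_sharp}) the weight $1-2\delta$. The resulting error is $(1-2\delta^2)D\leq D$. The cost is at most $aR+40aR\log^2(24+48N/R)$, which implies (\ref{eq_same}).

\subsection{Proof of Theorem~\ref{thm_lower}}\label{app_lower}

We have $\|X\|^2=n\pi^2/6$. We first construct a description. Split time into blocks of length $\ell$. Let $S$ be the sum of the $X_t$ over a block, divided by $\sqrt{\ell}$, and let $v=\Var(S)$. In the first block, the coefficient of $\xi_{\ell-j}$ in $\sqrt{\ell}S$ is $1+\frac{1}{2}+\dots+\frac{1}{j}\geq\log j$, for $1\leq j\leq\ell$. Hence, for $\ell\geq36$,
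\begin{align}\label{eq_v}
v\geq\frac{1}{\ell}\sum_{j=1}^\ell\log^2j\geq\left(\frac{\log\ell!}{\ell}\right)^2\geq(\log\ell-1)^2\geq\frac{2\pi^2}{3}.
\end{align}
On each block, set $C_t=(S+S')/(2\sqrt{\ell})$, where $S'\sim\mathcal{N}(0,v)$ is drawn independently. Relative to the zero estimate, this lowers the error by $v/2$ per block, and it uses at most $\frac{1}{2}\log2$ nats per block. The claimed bound on $R(D)$ thus holds for $D\triangleq\|X\|^2-nv/(2\ell)$. By (\ref{eq_v}),
\begin{align}\label{eq_gain}
\left(1+\frac{1}{\ell}\right)D\leq\|X\|^2-\frac{nv}{4\ell}.
\end{align}

Now consider any zero-delay scheme with finite error. Define
\begin{align}
W_t\triangleq X_t-\sum_{k\geq1}\frac{\xi_{t+k}}{k}.
\end{align}
The subtracted sum has mean zero and is independent of $\hat{X}_t$, so $\langle X,\hat{X}\rangle=\langle W,\hat{X}\rangle$. With $\bar{W}\triangleq\E[W|M,U]$, we get
\begin{align}\label{eq_proj}
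\|X\|^2-\|X-\hat{X}\|^2=2\langle\bar{W},\hat{X}\rangle-\|\hat{X}\|^2\leq\|\bar{W}\|^2.
\end{align}

The Gaussian process $W$ has spectral density $\left(2\sum_{k\geq1}\sin(k\omega)/k\right)^2=(\pi-|\omega|)^2\leq\pi^2$ for $0<|\omega|\leq\pi$. Hence $\log\E e^{z^\top W}\leq\pi^2|z|^2/2$ for all $z\in\mathbb{R}^n$. By the variational formula for divergence, any law with mean $w$ has divergence at least
\begin{align}
\sup_z\left(z^\top w-\frac{\pi^2|z|^2}{2}\right)=\frac{|w|^2}{2\pi^2}
\end{align}
from the law of $W$. Apply this to the law of $W$ given $(M,U)$ and average. By data processing and (\ref{eq_cost_info}),
\begin{align}\label{eq_transport}
\|\bar{W}\|^2\leq2\pi^2I(W;M,U)\leq2\pi^2\cdot\text{cost}.
\end{align}
By (\ref{eq_proj}) and (\ref{eq_transport}), every $(D',r')\in\mathcal{A}$ satisfies $\|X\|^2-D'\leq2\pi^2r'$. The theorem follows from (\ref{eq_v}) and (\ref{eq_gain}).

\subsection{Proof of Theorem~\ref{thm_metric}}\label{app_metric}

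\subsubsection{Part (i)}

Apply (\ref{eq_pair}) to the process $(f(X_t))_t$ and the description $(f(C_t))_t$. Let the receiver output the letter with the least conditional expected distortion. This is at least as good as an independent draw from its posterior. The expected distortion of such a draw is twice the conditional mean square error of $f(X_t)$, so the error at most doubles.

\subsubsection{Part (ii)}

Set $k=4K$, $Q=16K$, $\alpha=Q^{-k}$ and $n=32/\alpha$. Define integers $m_n=k$ and $m_{t-1}=32km_t^k/\alpha$ for $t=n,\dots,1$. Let $F_0=\{1,\dots,m_0\}$, and let $\Omega=\{1,\dots,Q\}^{F_0}$ be a set of {\it positions}. For $S\subseteq F_0$, put
\begin{align}
A_S\triangleq\{\omega\in\Omega:\ \omega_i=1\text{ for all }i\in S\}.
\end{align}
This set has density $Q^{-|S|}$ in $\Omega$.

A letter is a pair $(F,x)$, where $F\subseteq F_0$ and $x\in\{1,\dots,q\}^\Omega$; the integer $q$ will be large. Two letters with different first components are at distance $k$. Otherwise,
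\begin{align}
\rho\left((F,x),(F,y)\right)\triangleq\min\Big(\{k\}\cup\{|S|:\ S\subseteq F,\ x=y\text{ on }A_S\}\Big).
\end{align}
This is a metric, because $A_\emptyset=\Omega$ and $A_{S\cup S'}=A_S\cap A_{S'}$.

The process is $X_t=(F_t,\Theta)$. Here $\Theta$ is uniform on $\{1,\dots,q\}^\Omega$. Given $\Theta$ and the past, $F_t$ is a uniformly random subset of $F_{t-1}$ of size $m_t$. A noncausal encoder can choose an $i\in F_n$, and describe all the sets $F_t$ together with the restriction of $\Theta$ to $A_{\{i\}}$. This gives distortion at most $1$ in every slot, so
\begin{align}\label{eq_metric_R}
R(n)\leq nm_0\log2+\frac{|\Omega|\log q}{16K}.
\end{align}

Consider any zero-delay scheme with error at most $2Kn$. Let $\mathcal{G}_t$ be the set of positions at which at least one of the first $t$ estimates agrees with $\Theta$, and let $\gamma_t$ be its density, with $\gamma_0=0$. We will show that $\E\gamma_n\geq\frac{1}{8}$.

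Condition on $\Theta$, $U$ and $F_{1:t-1}$, which determine $\mathcal{G}_{t-1}$, and suppose that $\gamma_{t-1}\leq\frac{1}{2}$. Call a $k$-element set $S\subseteq F_{t-1}$ {\it covered} if $\mathcal{G}_{t-1}$ contains more than three quarters of $A_S$. For disjoint sets $S$, the functions $(\mathbf{1}_{A_S}-\alpha)/\sqrt{\alpha(1-\alpha)}$ have mean zero and are orthonormal under the uniform law on $\Omega$. If $S$ is covered, the inner product of its function with $\mathbf{1}_{\mathcal{G}_{t-1}}$ exceeds $\sqrt{\alpha}/4$. An indicator has variance at most $\frac{1}{4}$, so Bessel's inequality allows at most $4/\alpha$ disjoint covered sets.

Averaging over partitions of $F_{t-1}$ into $k$-element sets shows that at most a fraction $4k/(\alpha m_{t-1})$ of its $k$-element subsets are covered. The probability that $F_t$ contains a covered set is therefore at most $4km_t^k/(\alpha m_{t-1})=\frac{1}{8}$.

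If $\rho(X_t,\hat{X}_t)<k$, the estimate agrees with $\Theta$ on $A_S$ for some $k$-element set $S\subseteq F_t$. If that set is not covered, then $\gamma_t-\gamma_{t-1}\geq\alpha/4$. Hence
\begin{align}
\E[\gamma_t-\gamma_{t-1}]\geq\frac{\alpha}{4}\left(\Prob\left(\rho(X_t,\hat{X}_t)<k\right)-\frac{1}{8}-\Prob\left(\gamma_n>\tfrac{1}{2}\right)\right).
\end{align}
By Markov's inequality, the first probability is at least $\frac{1}{2}$ on average over $t$. Summing over $t$ gives $1\geq8\left(\frac{3}{8}-\Prob(\gamma_n>\frac{1}{2})\right)$. Thus $\Prob(\gamma_n>\frac{1}{2})\geq\frac{1}{4}$, and $\E\gamma_n\geq\frac{1}{8}$.

Given $(M,U)$, we can specify $\Theta$ in two steps. First, for each position, name a slot in which the estimate is correct there, or state that there is none. Second, list the values of $\Theta$ outside $\mathcal{G}_n$. This shows that $H(\Theta|M,U)\leq|\Omega|\log(n+1)+\frac{7}{8}|\Omega|\log q$. Since $H(M|U)\geq|\Omega|\log q-H(\Theta|M,U)$, we obtain
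\begin{align}
r(Kn)\geq\frac{|\Omega|\log q}{8}-|\Omega|\log(n+1).
\end{align}
Comparing with (\ref{eq_metric_R}), $r(Kn)>KR(n)$ for all large $q$.

\end{document}
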